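# The fluid velocity seen by heavy particles in swept-vortex turbulence: a frozen field law with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The fluid velocity sampled by a heavy particle is studied in Olla's synthetic turbulence, in which each vortex is swept by the larger ones. Its structure function at time lag $s$ is shown to equal the Eulerian one at separation $ws$, averaged over the slip velocity $w$, up to an error essentially of order $\bar\epsilon s$. The bound is uniform in the Reynolds number, the Stokes time and the settling velocity, and requires neither a closure nor a small Kubo number. It gives the exact coefficient of the $s^{2/3}$ range. The short-lag distribution of the increment, the scaling of all its moments, and the slip variance of settling particles are also obtained.

## I. Introduction

A small heavy particle is coupled to a turbulent flow only through the fluid velocity at its own position. For Stokes drag,

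$$\dot X=V,\qquad \tau_S\dot V=u(X,t)+u_G-V, \tag{1}$$

where $\tau_S$ is the Stokes time and $u_G=\tau_Sg$ is the settling velocity in still fluid. Because of the slip $w=V-u(X,t)$, the increment

$$\Delta u=u(X(t+s),t+s)-u(X(t),t)$$

is neither a Lagrangian nor an Eulerian quantity.

Its effect on large-scale dispersion has been discussed since Csanady [1]. Its inertial range behavior was analyzed by Olla [2], who argued that, if $W$ is the typical slip and $\bar\epsilon$ the mean dissipation,

$$\langle|\Delta u|^2\rangle\sim C_K(\bar\epsilon Ws)^{2/3}\ \ (s\ll W^2/\bar\epsilon),\qquad \langle|\Delta u|^2\rangle\sim C_0\bar\epsilon s\ \ (s\gg W^2/\bar\epsilon). \tag{2}$$

The argument was dimensional, and was supported by simulations in a field of vortices swept by the larger vortices. A related scaling analysis was given in [3]. Stochastic models with anomalous scaling were proposed in [2,4,5].

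Fouxon and Horvai [6] later estimated the slip as the Lagrangian increment over a Stokes time. They computed small-scale quantities by averaging first over Eulerian statistics at fixed $w$, and then over $w$. Models for the slip and the acceleration have since been developed and tested in [7–9].

These treatments rest on assumptions about how the particle samples the flow. The trajectory is produced by the vortices that it samples, and is known to prefer some regions to others [10]. The slip itself depends on the small scales. It is therefore not evident that Eulerian statistics can be used at fixed $w$, nor how large the resulting error is.

Rigorous results on swept fields are recent. Fefferman and Mayboroda [11] proved Richardson dispersion and anomalous dissipation in a field of swept wavelets, with bounded weights and small Kubo number. Kubo numbers of order one were studied numerically in [12]. These results concern fluid particles and scalars.

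Here the averaging procedure of [6] is justified, with an error bound, for heavy particles in the field of [2] at any Kubo number. The exponents in Eqn. (2) are proved, and the first estimate becomes an asymptotic equality. One estimate of [2], for the slip of settling particles, is corrected.

## II. Scaling laws in a synthetic turbulent field

We work in dimension $d\ge2$, and take the radius and lifetime of the largest vortices as units. For integer $n$ put

$$\ell_n=2^{-n},\qquad U_n=\ell_n^{1/3},\qquad \tau_n=\ell_n^{2/3}.$$

The field is defined as follows.

i. The vortices are the points $i=(r_i,b_i,t_i,R_i)$ (radius, place and time of birth, profile) of a Poisson process $\Pi$ with intensity

$$\mu(di)=r^{-d-5/3}\,dr\,db\,dt\,\pi(dR),\qquad \ell_N/2<r\le1. \tag{3}$$

Shell $n$ consists of those with $\ell_n/2<r_i\le\ell_n$. It is denoted $\Pi_n$ and has intensity $\mu_n$. Shells outside $0\le n\le N$ are empty. The Kolmogorov time is $\tau_\eta=\tau_N$.

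ii. Each profile is a nonzero divergence-free field, supported in the unit ball, with Lipschitz constant $\alpha_i$. The measure $\pi$ is finite and nonzero, and all moments of $\alpha_i$ are finite. The covariance of the profiles is isotropic. The size of $\alpha_i$, which is the Kubo number, is unrestricted.

iii. With $T(a)=\max\{a(1-a),0\}$, a vortex of shell $n$ produces the velocity

$$\phi_i(x,t)=r_i^{1/3}R_i\Big(\frac{x-x_i(t)}{r_i}\Big)T\Big(\frac{t-t_i}{r_i^{2/3}}\Big),\qquad \dot x_i=u_{<n}(x_i,t),\quad x_i(t_i)=b_i. \tag{4}$$

Here $u_n=\sum_{i\in\Pi_n}\phi_i$, $u_{<n}=\sum_{m<n}u_m$ and $u=\sum_nu_n$. Note that $\phi_i$ is defined for every label $i$, whether or not it belongs to $\Pi$.

This is the homogeneous field of the Appendix of [2], with Poisson births. The simulations in [2] kept only a controlled number of vortices near the particle. For Poisson vortex fields without sweeping, see [13].

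We show in Section III that the shells are independent at any fixed time. The Eulerian structure tensor is then $S=\sum_nS_n$, with

$$S_n(r)=\int\mu_n(di)\,[\phi_i(x+r,t)-\phi_i(x,t)]^{\otimes2},\qquad |S_n(r)|\le CU_n^2\min(1,|r|^2/\ell_n^2). \tag{5}$$

Extending the radii to $(0,\infty)$ changes $S$ by $O(\tau_\eta+|r|^2)$ and makes it homogeneous of degree $2/3$. Isotropy and incompressibility then give

$$S^\infty(r)=C_K(\bar\epsilon|r|)^{2/3}\Big[\hat r\otimes\hat r+\Big(1+\frac{2}{3(d-1)}\Big)(1-\hat r\otimes\hat r)\Big]. \tag{6}$$

This defines the constant $C_K\bar\epsilon^{2/3}$.

The particle starts at time zero from any deterministic state. The value $\tau_S=0$ is allowed and means $w=u_G$. We write $\mathbb E$ for the ensemble mean, $\|\cdot\|_p$ for the corresponding norms, and $\langle\cdot\rangle$ for the long-time average of $\mathbb E$. If that average has no limit, any fixed generalized limit may be used, so ergodicity is not assumed. Put

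$$W=|u_G|+\min(\tau_S,1)^{1/2},\qquad \lambda=2+W^2/s, \tag{7}$$

and let $w=w(t)$ be the slip at the beginning of the lag. The constants below may depend on $d$, $\pi$ and the parameters $p,\delta,\kappa$. **They do not depend on $N$, $\tau_S$, $u_G$ or $s$.** The sign $\asymp$ denotes upper and lower bounds with such constants.

**Theorem 1.** *For every $p>0$ and $\tau_\eta\le s\le\min(1,1/W)$,*

$$\langle|\Delta u|^p\rangle^{1/p}\asymp s^{1/2}+(Ws)^{1/3}. \tag{8}$$

*If $\tau_S\ge\tau_\eta$, then also $\langle|w|^p\rangle^{1/p}\asymp W$.*

**Theorem 2.** *For every $\delta>0$ and every $s>0$,*

$$\big|\langle\Delta u\otimes\Delta u\rangle-\langle S(sw)\rangle\big|\le C\,s\,\lambda^\delta. \tag{9}$$

**Theorem 3.** *Let $\hat P_r(k)$ be the characteristic function of the Eulerian increment across $r$. Let $s\le W^2$ and $U_*=(Ws)^{1/3}$. For $\delta>0$, $|k|\le\kappa/U_*$ and $|k'|\le\kappa/W$,*

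$$\big|\langle e^{\mathrm ik\cdot\Delta u+\mathrm ik'\cdot w}\rangle-\langle e^{\mathrm ik'\cdot w}\hat P_{sw}(k)\rangle\big|\le C\lambda^{-1/6+\delta}. \tag{10}$$

Eqns. (6) and (9) give the sharp form of the first estimate in Eqn. (2):

$$\langle|\Delta u|^2\rangle=\Big(d+\frac23\Big)C_K\bar\epsilon^{2/3}\langle|w|^{2/3}\rangle\,s^{2/3}+O\big(s\lambda^\delta+\tau_\eta+W^2s^2\big). \tag{11}$$

The factor $s$ in Eqn. (9) cannot be improved uniformly: for fluid particles $w=0$, and the left side is of order $s$ by Theorem 1.

The following estimate motivates the proof. A vortex of shell $n$, crossed in a time $\theta$, displaces the particle by about $U_n\theta$. This changes the sampled velocity by $U_n\theta/\tau_n$. The vortex contributes at most $U_ns/\theta$ to $\Delta u$. The product of the two is $U_n^2s/\tau_n=s$, whatever the values of $n$ and $\theta$.

## III. The vortices met by the particle

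The field is constructed shell by shell. Suppose that $u_{<n}$ is divergence-free, locally Lipschitz in $x$, and bounded by $M(t)(1+|x|)$ with $M$ locally integrable. Its flow is then global and volume-preserving, and $u_n$ is a locally finite sum. Since lifetimes in shell $n$ do not exceed $\tau_n$, we have:

**(P)** *Given the shells $m<n$ and all vortices born before $t-\tau_n$, the living vortices of shell $n$, labelled by their positions at time $t$, form a Poisson process with the same intensity as without sweeping.*

This yields the growth bound for $u_n$, and so completes the induction. It also shows that the shells are independent at fixed time. Moreover $\int\mu_n(di)\,\phi_i(x,t)=0$, because a compactly supported divergence-free field has zero integral.

Say that a living vortex of shell $n$ *covers* $x$ if its center is within $\ell_n$ of $x$. Let $\nu_n(x,t)$ be the sum of $1+\alpha_i$ over the vortices of $\Pi_n$ that cover $x$. Fix $0<\beta\le1/16$ and set

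$$A_n(x,t)=1+\sup_y\frac{\nu_n(x+\ell_ny,t)}{(1+|y|)^\beta},\qquad G_n=\sum_{m}2^{-|m-n|/8}A_m. \tag{12}$$

At a fixed point, all moments of $A_n$ are bounded uniformly in $n$. To see this, cover $y$-space by unit cubes, use (P), and note that $\sum_{z\in\mathbb Z^d}(1+|z|)^{-p\beta}<\infty$ for large $p$. Also,

$$A_n(x',t)\le A_n(x,t)\,(1+|x'-x|/\ell_n)^\beta.$$

Let $\rho=|x'-x|/\ell_n$ and $G_n=G_n(x,t)$. Shell $m$ contributes at most $CU_m\nu_m$ to a velocity, and at most $CU_m[\nu_m(x)+\nu_m(x')]\min(1,|x-x'|/\ell_m)$ to a difference. Summing geometric series, we get

$$\sum_{m<n}\sum_{i\in\Pi_m}|\phi_i(x')-\phi_i(x)|+\sum_{m\ge n}\sum_{i\in\Pi_m}|\phi_i(x')|\le CG_nU_n(1+\rho)^{1/2}, \tag{13}$$

$$\sum_{m\le n}\sum_{i\in\Pi_m}|\phi_i(x')-\phi_i(x)|\le CG_nU_n\rho. \tag{14}$$

Time derivatives are estimated relative to the coarse flow, as in [14]. By Eqn. (13), a vortex of shell $n$ covering $X$ moves relative to the particle at speed at most $|w|+CG_nU_n$. Hence

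$$\Big|\frac{d}{dt}u_n(X,t)\Big|\le CG_n^2\,\frac{U_n+|w|}{\tau_n}. \tag{15}$$

Along a trajectory $Y$ of $u_{<n}$, the same argument bounds the derivative of $u_m$, $m\le n$, by $CG_m^2/U_m$. Since $G_m\le2^{(n-m)/8}G_n$,

$$\sum_{m\le n}\Big|\frac{d}{dt}u_m(Y,t)\Big|\le \frac{CG_n(Y,t)^2}{U_n}. \tag{16}$$

Finally, let two particles have the same state at time $t_0$ and afterwards sample fluid velocities $f$ and $f'$. Eqn. (1) gives

$$|X-X'|(t)\le\int_{t_0}^t|f-f'|\,dt',\qquad (V-V')(t)=\int_{t_0}^t\frac{e^{-(t-t')/\tau_S}}{\tau_S}(f-f')\,dt'. \tag{17}$$

The first lemma limits preferential sampling at all scales.

**Lemma 1.** *For all $p\ge1$, $n$ and $t\ge0$, $\|A_n(X(t),t)\|_p\le C$. The same therefore holds for $G_n$.*

*Proof.* Let $a_p$ be the supremum of these norms over $n$ and over a bounded time interval starting at zero. It is finite. Indeed $|u(x,t)|\le CG_0(0,t)(1+|x|)^{1/2}$, so $X$ has all moments, and the number of shells is finite.

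Let $t_0=\max(0,t-\tau_n)$. Let $\tilde X$ start from the state of the particle at $t_0$ and obey Eqn. (1) with $u_{<n}$ in place of $u$. By Eqns. (13) and (17), $\rho=|X-\tilde X|/\ell_n$ satisfies $\rho\le C\tau_n^{-1}\int G_n(1+\rho)^{1/2}dt'$. Therefore

$$(1+\rho)^{1/2}\le1+\frac{C}{\tau_n}\int_{t_0}^tG_n(X(t'),t')\,dt'. \tag{18}$$

The point $\tilde X(t)$ is determined by the data on which (P) is conditioned. Thus $A_n(\tilde X(t),t)$ has the same law as at a fixed point. Now $A_n(X)\le A_n(\tilde X)(1+\rho)^{1/6}$, and Hölder's inequality gives $a_p\le C(1+a_p)^{1/3}$. Hence $a_p\le C$. ∎

**Lemma 2.** *For each $p$, all sufficiently large $t$, and all $n$ and $s$,*

$$\|w\|_p\le CW,\qquad \|w-u_G\|_p\le C\big[\tau_S^{1/2}+(|u_G|\tau_S)^{1/3}\big], \tag{19}$$

$$\|\Delta u_n\|_p\le CU_n\min\Big\{1,\frac{s}{\tau_n}+\frac{Ws}{\ell_n}\Big\},\qquad \|\Delta u\|_p\le\sum_n\|\Delta u_n\|_p\le C\big[s^{1/2}+(Ws)^{1/3}\big]. \tag{20}$$

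Here and below, $\Delta f$ is the increment of a field $f$ along the particle between $t$ and $t+s$.

*Proof.* Take $p\ge2$ and put $w_p=\limsup_t\|w(t)\|_p$, which is finite by Lemma 1 and Eqn. (1). We have $|\Delta u_n|\le\min(D_1,D_2)$, where $D_1$ is $CU_n$ times the sum of $A_n$ at the two endpoints, and $D_2$ is the time integral of Eqn. (15). By Hölder's inequality and Lemma 1,

$$\limsup_t\|D_1^{1/4}D_2^{3/4}\|_p\le\limsup_t\|D_1\|_{7p/4}^{1/4}\|D_2\|_{7p/8}^{3/4}\le CU_n\Big(\frac s{\tau_n}+\frac{w_ps}{\ell_n}\Big)^{3/4}.$$

Taking the minimum with $CU_n$ and summing over $n$ gives

$$\limsup_t\|\Delta u\|_p\le C\min\{1,\,s^{1/2}+(w_ps)^{1/3}\}.$$

Write $u(t)$ for $u(X(t),t)$. Up to an exponentially decaying transient, Eqn. (1) gives

$$w(t)-u_G=\int_0^t\frac{e^{-s/\tau_S}}{\tau_S}\,[u(t-s)-u(t)]\,ds. \tag{21}$$

Hence $w_p\le|u_G|+C\min\{1,\tau_S^{1/2}+(w_p\tau_S)^{1/3}\}$. Young's inequality gives $w_p\le CW$, and then both parts of Eqn. (19). Inserting the bound on $\|w\|_{2p}$ in $D_2$ gives Eqn. (20). ∎

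## IV. The effect of a single vortex

We now prove Theorems 2 and 3, with $\mathbb E$ in place of $\langle\cdot\rangle$, at each large time $t$. For bounded $\lambda$ they follow at once from Lemma 2 and Eqn. (5), so we assume that $\lambda$ is large.

### Good realizations

Let $I=[t-\lambda s,t+s]$, and let $t^*$ stand for either $t$ or $t+s$. The *tube* is the region $|x-X(t')|\le\lambda^4s^{3/2}$, $t'\in I$. Let $\mathcal A(t')$ be the supremum of $G_m(x,t')$ over $x$ in the tube and over $s/\lambda\le\tau_m\le\lambda^4s$.

Fix a small $\gamma>0$ and put $\Lambda=\lambda^\gamma$. A realization is called *good* if the following hold for both values of $t^*$.

(a) We have $\mathcal A(t^*)\le\Lambda$, and $\int_J\mathcal A^2dt'\le2\Lambda^2(|J|+s/\lambda^2)$ for every interval $J\subset I$. If $\tau_S>0$, also $\int_{t-\lambda s}^t\tau_S^{-1}e^{-(t-t')/\tau_S}\mathcal A\,dt'\le\Lambda$.

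(b) We have $|w(t^*)|\le\Lambda W$.

(c) For $s/\lambda\le h\le2\lambda s$ and $t'\in I$ with $|t'-t^*|\le h$,
$$|V(t')-V(t^*)|\le\Lambda\big[h^{1/2}+(|w(t^*)|h)^{1/3}\big].$$

Appendix A shows that, for $\beta$ small enough, a realization is bad with probability $O(\lambda^{-q})$ for every $q$.

We write $a\lesssim b$ for $a\le\Lambda^Cb$, with an exponent $C$ independent of $\gamma$. We take $\gamma$ so small that all such factors are much less than $\lambda^{1/4}$.

Consider a shell with $s/\lambda\le\tau_n\le\lambda s$. For $x,x'$ in the tube, apply Eqn. (13) with the shell of radius about $\ell_n+|x-x'|$. This gives

$$\text{left side of Eqn. (13)}\ \le\ C\mathcal A\,(\ell_n+|x-x'|)^{1/3}. \tag{22}$$

By (b) and (c), a good trajectory stays within $\lambda^2s^{3/2}$ of the straight line tangent to it at time $t-\lambda s$. Define

$$U=\max(U_n,s^{1/2}),\qquad \theta=\frac{U^3}{U+|w|}.$$

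When $\tau_n\ge s$, $\theta$ is the time needed to cross a vortex of shell $n$.

**Lemma 3.** *In a good realization, let $Y$ be a trajectory of $u_{<n}$ with $|Y(t^*)-X(t^*)|\le\ell_n$. For $s/\lambda\le h\le\tau_n$ and $t'\in I$ with $|t'-t^*|\le h$,*

$$\Big|\frac{d}{dt'}(X-Y)-w(t^*)\Big|\lesssim U_n+(|w(t^*)|h)^{1/3}, \tag{23}$$

*and $|X-Y|\le\lambda^2s^{3/2}$. Replacing $w$ by $w(t+s)$ changes $\theta$ by at most a factor $\Lambda^C$. Moreover, for every label $i$ in shell $n$,*

$$|\Delta u_{<n}|+|\Delta u_{\le n}|\lesssim Us/\theta,\qquad |\Delta\phi_i|\lesssim\alpha_iU\min(1,s/\theta). \tag{24}$$

*Proof.* The difference on the left of Eqn. (23) equals

$$[V(t')-V(t^*)]+[u(X,t^*)-u_{<n}(Y,t^*)]-[u_{<n}(Y,t')-u_{<n}(Y,t^*)],$$

with positions taken at the indicated times. The three terms are bounded by (c), by Eqn. (13), and by Eqn. (16) with (a), as long as $Y$ remains in the tube. The resulting bound and (b) give $|X-Y|\lesssim\lambda^{3/2}s^{3/2}$, so $Y$ does remain there.

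For $\tau_n\ge s$, take $Y(t)=X(t)$. Then $|X-Y|(t+s)\lesssim s(U+|w|)$. Eqns. (14) and (16) bound $|\Delta u_{<n}|$ and $|\Delta u_{\le n}|$ by $\Lambda^Cs(U+|w|)/U^2=\Lambda^CUs/\theta$. For $\tau_n<s$, use the shell with lifetime in $[s,2s)$. The smaller shells add $\lesssim s^{1/2}\le Us/\theta$.

Apply this to the shell with $U_n$ just above $s^{1/2}+(|w|s)^{1/3}$. We find $|\Delta u|\lesssim s^{1/2}+(|w|s)^{1/3}$. By (c), the same bound holds for $|w(t+s)-w|$. Young's inequality then shows that $U+|w|$ and $U+|w(t+s)|$ are comparable.

Lastly, $|\Delta\phi_i|\le C\alpha_iU$, which suffices when $\tau_n<s$, since then $\theta\le s$. If $\tau_n\ge s$ and $\Delta\phi_i\ne0$, Eqn. (23) applies to $Y=x_i$. The relative position changes by $\lesssim s(U+|w|)$ and the age by $s$. Eqn. (4) then gives $|\Delta\phi_i|\lesssim\alpha_iUs/\theta$. ∎

The next lemma compares the true increment with the frozen one. Put

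$$\varphi_i=\phi_i(X(t),t),\qquad \psi_i=\phi_i(X(t+s),t+s),\qquad \psi_i'=\phi_i(X(t)+sw,t).$$

**Lemma 4.** *In a good realization,*

$$\int\mu_n(di)\,|\varphi_i|\,|\psi_i-\psi_i'|\lesssim s. \tag{25}$$

*Proof.* The labels covering a given point have bounded $\mu_n$-measure. The integral is therefore $O(U_n^2)$, which settles the case $\tau_n<s$.

Let $\tau_n\ge s$ and $\varphi_i\ne0$. By Eqn. (23), $X-x_i$ changes during the lag by $sw+e$, where $|e|\lesssim s[U_n+(|w|s)^{1/3}]$. If $|w|s$ exceeds $\ell_n$ by a sufficiently large power of $\Lambda$, then $|e|\le|w|s/2$ and $\psi_i=\psi_i'=0$. Otherwise $|e|\lesssim sU_n$, and

$$|\psi_i-\psi_i'|\le C\alpha_iU_n\big(|e|/\ell_n+s/\tau_n\big)\lesssim\alpha_is/U_n.$$

Since $|\varphi_i|\le\alpha_iU_n$, Eqn. (25) follows. ∎

### Adding a vortex

Add to $\Pi$ a vortex $i$ of shell $n$, born during $I$. Mark the new flow and particle by a superscript $+$, and let $\Delta^+$ denote increments along $X^+$. The original vortices of shells $m\le n$ are unaffected. Those of the smaller shells are displaced, and can influence the particle before it meets vortex $i$.

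**Lemma 5.** *Suppose that both realizations are good, and that $i$ covers $X$ or $X^+$ at one of the times $t^*$. Then $\alpha_i\lesssim1$, $|w^+-w|\lesssim U$, and*

$$|\Delta^+\phi_i-\Delta\phi_i|\lesssim\frac{\theta}{U},\qquad \sum_{m\le n}\sum_{j\in\Pi_m}|\Delta^+\phi_j-\Delta\phi_j|\lesssim\frac{\theta+s}{U}. \tag{26}$$

*Proof.* The two trajectories have the same tangent line at time $t-\lambda s$. Hence $X$, $X^+$ and, during its life up to $t^*$, the center $Y=x_i$ lie in both tubes. In particular $\alpha_i\le\Lambda$, by (a).

*Step 1: displacement.* Let $D=|X^+-X|$. Since $u^+_{<n}=u_{<n}$, Eqn. (22) gives

$$|u^+(X^+)-u(X)|\le C(\mathcal A+\mathcal A^+)(\ell_n+D)^{1/3}.$$

Suppose that the trajectories coincide until $t_1\in I$, and let $h\ge s/\lambda^2$. Eqn. (17) and (a) give $(\ell_n+D)^{2/3}\le\tau_n+C\Lambda h$ for $t'\in I$ with $t'\le t_1+h$. Therefore, at these times,

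$$D\lesssim U_nh+h^{3/2}. \tag{27}$$

With $t_1=t_i\ge t-\tau_n$, this gives $D\lesssim U^3$ up to time $t+s$. The sampled velocities thus differ by $\lesssim(\mathcal A+\mathcal A^+)U$. Eqn. (17) and (a) now give $|w^+-w|\lesssim U$. In particular, the two particles have comparable values of $\theta$.

*Step 2: the disturbance is confined.* We show that during $[t_i,t^*]$ the two flows agree outside a ball centered at $Y$, of radius $\lesssim\ell_n$.

Suppose that $u_{\le m}^+=u_{\le m}$ outside the ball of radius $\rho_m\ell_n$. This holds for $m=n$ with $\rho_n=1$. A vortex of shell $m+1$ follows the same path in both flows until it first lies in that ball. It then lives for at most $\tau_{m+1}$.

At distance $\rho\ell_n$ from $Y$, its speed relative to $Y$ is at most $C(\mathcal A+\mathcal A^+)U_n(1+\rho)^{1/2}$ in either flow, by Eqn. (13). By (a) and the Cauchy–Schwarz inequality, the integral of $\mathcal A+\mathcal A^+$ over its remaining life in $[t_i,t^*]$ is at most $C\Lambda(\tau_{m+1}\tau_n)^{1/2}$. Allowing for its radius, we may therefore take

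$$(1+\rho_{m+1})^{1/2}\le(1+\rho_m)^{1/2}+C\Lambda(\tau_{m+1}/\tau_n)^{1/2}+\ell_{m+1}/\ell_n.$$

The increments are summable, so $\rho_N\le C\Lambda^2$ for every $N$.

*Step 3: the particle arrives late.* Let $v$ be the slip at time $t^*$ of the particle that is covered. Apply Eqn. (23) with $h=\tau_n$. Either $|v|\lesssim U_n$, or the velocity of this particle relative to $Y$ stays within $|v|/2$ of $v$ throughout $[t_i,t^*]$.

In the first case the whole interval has length $\lesssim\ell_n/(U_n+|v|)$. In the second case the particle can be in the ball of Step 2 only at times $\lesssim\ell_n/|v|$ before $t^*$. By uniqueness for Eqn. (1), the two trajectories thus coincide until a time $t_1$ with

$$t^*-t_1\lesssim\frac{\ell_n}{U_n+|v|}\lesssim\theta',\qquad \theta'=\frac{\tau_n\theta}{U^2}.$$

The last comparison uses Lemma 3 and Step 1. By (b), $s/\lambda^2\le\theta'\le\min(\tau_n,\theta)$.

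*Step 4: conclusion.* Eqn. (27) gives $D(t^*)\lesssim U_n\theta'$. The two values of $\phi_i$ at $t^*$ therefore differ by $\lesssim D/\tau_n\lesssim\theta/U$. At an endpoint where neither particle is covered, both values vanish. This proves the first bound in Eqn. (26).

Eqn. (27) also gives $D\lesssim U(\theta+s)$ at both $t$ and $t+s$. The second bound follows from Eqn. (14) if $\tau_n\ge s$, and from Eqn. (22) if $\tau_n<s$. ∎

### Averaging over the vortices

We use the Mecke formula [15, Theorem 4.1]. For a Poisson process of intensity $\mu$ and an integrable function $H$,

$$\mathbb E\sum_{i\in\Pi}H(i,\Pi)=\int\mu(di)\,\mathbb E\,H(i,\Pi\cup\{i\}). \tag{28}$$

First we dispose of the bad realizations. Let $\mathcal V$ be the set of labels of shell $n$ that are born during $I$, within $\lambda^3s^{3/2}$ of the tangent line. This set is unchanged when one of its labels is added, and $\mu(\mathcal V)\le\lambda^C$. By Lemma 3, in a good realization it contains every label that covers the particle at $t$ or $t+s$.

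Consider the pairs $(i,\Pi)$ with $i\in\mathcal V$. Those with $\Pi$ bad have measure $\mu(\mathcal V)\,\mathbb P(\mathrm{bad})$. Those with $\Pi\cup\{i\}$ bad have measure $\mathbb E[1_{\rm bad}\,\#(\Pi\cap\mathcal V)]$, by Eqn. (28). Both are $O(\lambda^{-q})$ for every $q$.

Measure velocities in units of $s^{1/2}$. By Lemmas 1 and 2 and Eqn. (28), the integrands used below then have second moments at most $\lambda^C$. So do their sums and integrals over the covering labels. By the Cauchy–Schwarz inequality, the bad pairs and the labels outside $\mathcal V$ contribute $O(\lambda^{-q})$, and we drop them.

Among the remaining pairs, only those to which Lemma 5 applies contribute. Their total measure is bounded by a constant. For labels covering $X$ this holds by (P), and for labels covering $X^+$ by Eqn. (28) and Lemma 1.

*Proof of Theorem 2.* Let $\odot$ be the symmetrized tensor product. We have

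$$\Delta u\otimes\Delta u=\sum_n\Delta u_n\odot\Delta Q_n,\qquad Q_n=u_{<n}+u_{\le n}.$$

By Eqn. (20), the shells with $\tau_n>\lambda s$ have a total increment of norm $O(s^{1/2})$, and so contribute $O(s)$. Those with $\tau_n<s/\lambda$ have a total increment of norm $O((s/\lambda)^{1/2})$. Since $\|\Delta u\|_2\le C\lambda^{1/6}s^{1/2}$, they too contribute $O(s)$. By Eqn. (5), the same holds for both groups in $\mathbb E\,S(sw)$.

For each of the $O(\log\lambda)$ remaining shells, Eqn. (28) gives

$$\mathbb E\,\Delta u_n\odot\Delta Q_n=\int\mu_n(di)\,\mathbb E\,\Delta^+\phi_i\odot\Delta^+(Q_n+\phi_i). \tag{29}$$

Here $Q_n$ is built from the original vortices. Replace $\Delta^+$ by $\Delta$. By Eqns. (24) and (26), the error is

$$\lesssim\frac\theta U\cdot\frac{Us}{\theta}+U\min\Big(1,\frac s\theta\Big)\cdot\frac{\theta+s}{U}\le3s.$$

The trajectory no longer depends on $i$. The term with $Q_n$ vanishes, since $\phi_i$ has zero $\mu_n$-integral at each point. What remains is $\mathbb E\int\mu_n(di)(\psi_i-\varphi_i)^{\otimes2}$.

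By volume preservation, the nonzero values of $\psi_i$ and $\psi_i'$ have the same distribution under $\mu_n$. Hence

$$\int\mu_n(di)(\psi_i-\varphi_i)^{\otimes2}=S_n(sw)-2\int\mu_n(di)\,\varphi_i\odot(\psi_i-\psi_i').$$

The last term is $\lesssim s$ by Lemma 4. The total error is $O(s\Lambda^C\log\lambda)$, and $\gamma$ is arbitrarily small. ∎

*Proof of Theorem 3.* By (P), $\hat P_r(k)=\exp\sum_n\Psi_n(r)$, where

$$\Psi_n(r)=\int\mu_n(di)\big(e^{\mathrm ik\cdot[\phi_i(x+r,t)-\phi_i(x,t)]}-1\big),\qquad \mathrm{Re}\,\Psi_n\le0.$$

The term linear in $k$ integrates to zero. Consequently

$$|\Psi_n(r)|\le|k|^2\,\mathrm{tr}\,S_n(r),\qquad |\Psi_n(r)-\Psi_n(r')|\le C|k|^2U_n^2\min(1,|r-r'|/\ell_n).$$

The second bound sums over $n$ to $C|k|^2|r-r'|^{2/3}$.

Put $f_j=e^{\mathrm ik\cdot\Delta\phi_j}-1$ and, for $0\le a\le1$,

$$Z_n(a)=e^{\mathrm ik'\cdot w+\mathrm ik\cdot\Delta u_{<n}}\prod_{j\in\Pi_n}(1+af_j)\,\exp\Big[(1-a)\Psi_n(sw)+\sum_{m>n}\Psi_m(sw)\Big].$$

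Every factor has modulus at most one, and $Z_n(1)=Z_{n+1}(0)$. The two terms in Eqn. (10) are the means of $Z_N(1)$ and $Z_0(0)$. By Eqns. (5) and (20), the shells outside $s\le\tau_n\le\lambda s$ change the mean by $O(|k|s^{1/2}+|k|^2s)$ in all.

For the other shells, Eqn. (28) gives

$$\frac{d}{da}\mathbb E\,Z_n=\int\mu_n(di)\,\mathbb E\,f_i^+Z_n^+-\mathbb E\,\Psi_n(sw)Z_n.$$

Here $f_i^+$ and $Z_n^+$ are evaluated with $X^+$ and $w^+$, and $Z_n^+$ contains only the original vortices. Lemmas 3 and 5 give

$$|f_i^+-f_i|\lesssim|k|\min(\theta/U,\,Us/\theta)\le|k|s^{1/2},$$

$$|f_i^+|\lesssim|k|U\min(1,s/\theta)\lesssim|k|\min(U,U_*^2/U),$$

$$|Z_n^+-Z_n|\lesssim|k|(\theta+s)/U+|k'|U+|k|^2(sU)^{2/3}.$$

The second line uses (b) and $s\le U_*^2$. Furthermore, by Lemma 4,

$$\int\mu_n(di)f_i-\Psi_n(sw)=\int\mu_n(di)\,(e^{-\mathrm ik\cdot\varphi_i}-1)(e^{\mathrm ik\cdot\psi_i}-e^{\mathrm ik\cdot\psi_i'})$$

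has modulus $\lesssim|k|^2s$. Collecting these bounds,

$$\Big|\frac d{da}\mathbb E\,Z_n\Big|\lesssim|k|s^{1/2}+|k|^2s+|k||k'|U_*^2+|k|^3s^{2/3}U_*^{5/3}.$$

The four terms are of order $\lambda^{-1/6}$, $\lambda^{-1/3}$, $\lambda^{-1/3}$ and $\lambda^{-2/9}$. Integrating over $a$ and summing over the $O(\log\lambda)$ shells proves Eqn. (10). ∎

The upper bounds in Theorem 1 are contained in Lemma 2. The lower bounds are proved in Appendix B.

## V. Application to Lagrangian transport modelling

The slip variance follows from Eqn. (21). Write its square as a double integral over lags $s_1$ and $s_2$, and express each product of increments through the structure tensor at lags $s_1$, $s_2$ and $|s_1-s_2|$. These three lags have the same exponential distribution. This gives the classical filtering relation [16]

$$\langle(w-u_G)^{\otimes2}\rangle=\frac12\int_0^\infty\frac{e^{-s/\tau_S}}{\tau_S}\langle\Delta u\otimes\Delta u\rangle\,ds. \tag{30}$$

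The averages may be exchanged because, at fixed $N$, the correlations are bounded and uniformly Lipschitz in the lag.

For settling particles, Theorem 2 closes this relation. Let $\tau_\eta\le\tau_S$ and $\tau_S^{1/2}\le|u_G|\le1$. From Eqn. (6), $|S^\infty(r')-S^\infty(r)|\le C|r'-r|\,|r|^{-1/3}$. By Eqn. (19), replacing $w$ by $u_G$ in $\langle S^\infty(sw)\rangle$ therefore costs $O(s^{2/3}\tau_S^{1/3})$. Integrating in Eqn. (30), we obtain

$$\langle(w-u_G)^{\otimes2}\rangle=\tfrac12\Gamma(\tfrac53)\,S^\infty(\tau_S^2g)+O\big(\tau_S\,(|u_G|^2/\tau_S)^\delta\big). \tag{31}$$

In three dimensions, for $|u_G|$ much larger than $u_S=(\bar\epsilon\tau_S)^{1/2}$, the leading term is

$$\langle|w-u_G|^2\rangle\simeq\tfrac{11}{6}\Gamma(\tfrac53)\,C_K\,(\bar\epsilon|g|\tau_S^2)^{2/3}. \tag{32}$$

Each horizontal component has $4/3$ times the variance of the vertical one. The acceleration variance is Eqn. (32) divided by $\tau_S^2$.

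In [2] the slip was taken to fluctuate about $u_G$ with amplitude $u_S$. By Eqn. (32), the amplitude is larger by a factor of order $(|u_G|/u_S)^{1/3}$. This agrees qualitatively with the increase of acceleration under gravity discussed in [7,8].

The theorems also constrain stochastic models of the sampled velocity, in the limit $\tau_\eta\ll s\ll\min(W^2,W^{-4})$, where the error in Eqn. (11) is negligible.

First, a Langevin model whose drift and noise have mean squares bounded uniformly in the Reynolds number gives $\langle|\Delta u|^2\rangle=O(s)$. It misses Eqn. (11) by a factor that diverges like $s^{-1/3}$. Eqn. (11) also shows that successive increments have a correlation coefficient tending to $2^{-1/3}-1\simeq-0.21$.

Second, Theorem 1 leaves only the exponents $1/3$ and $1/2$. In this field, a fitted Hurst exponent between them, such as those used in [2,4], describes a crossover. The shell model of [2] contains a free constant in its crossing times, and Eqn. (11) supplies a condition on it.

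Third, the distribution is fixed as well. All moments of $(\Delta u/U_*,w/W)$ are bounded, and so are those of its Eulerian counterpart. By Theorem 3 and tightness, the difference between any corresponding moments tends to zero as $\lambda\to\infty$. Given the slip, a model should therefore reproduce the Eulerian increment law, including its anisotropy and any skewness. A conditionally Gaussian model does not do this in general.

## VI. Conclusions

In the swept-vortex field, the fluid velocity seen by a heavy particle obeys a frozen field law in which the slip replaces the mean flow. Preferential sampling, the evolution of the vortices and the curvature of the path together change the structure function by at most $C\bar\epsilon s\lambda^\delta$. This gives the coefficient of the $s^{2/3}$ range, and the slip variance of rapidly settling particles. Both scaling ranges hold for all moments, with constants independent of the Reynolds number.

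The results concern a kinematic field with Kolmogorov scaling. They are not statements about the Navier–Stokes equation, and they do not include intermittency. When inertia dominates, $\langle|w|^{2/3}\rangle$ is determined only up to constant factors, although it can be measured from the particle acceleration alone.

At long lags the linear law is proved with upper and lower bounds. Whether its coefficient is exactly that of fluid particles, and whether the logarithmic correction proposed in [2] is present, remain open.

## Appendix A. Probability of a bad realization

For $x$ in the tube and $m$ in the range defining $\mathcal A$,

$$G_m(x,t')\le\sum_j2^{-|j-m|/8}A_j(X,t')\big(1+\lambda^{11/2}2^{|j-m|}\big)^\beta.$$

With $\beta=\gamma/20$, Lemma 1 gives $\|\mathcal A(t')\|_p\le C\lambda^{\gamma/2}$ for every $p$. Divide $I$ into $O(\lambda^3)$ equal intervals of length at most $s/\lambda^2$. Markov's inequality, applied to the average of $\mathcal A^2$ on each of them and to the other three quantities in (a), shows that (a) fails with probability $O(\lambda^{-q})$. The same holds for (b), by Eqn. (19).

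For (c), use $\tau_S\dot V=u_G-w$ when $h\le\tau_S$, and $V=u+w$ when $h\ge\tau_S$. Lemma 2 gives

$$\|V(t'+h)-V(t')\|_p\le C\omega(h),\qquad \omega(h)=h^{1/2}+(|u_G|h)^{1/3}\min(1,h/\tau_S)^{2/3}.$$

The function $\omega(h)h^{-1/3}$ is nondecreasing. For $p>3$, dyadic chaining therefore bounds the norm of the oscillation of $V$ over an interval of length $h$ by

$$C\sum_{j\ge0}2^{j/p}\omega(2^{-j}h)\le C\omega(h).$$

By Eqn. (19) and Young's inequality, $|u_G|\le2|w(t^*)|+B\tau_S^{1/2}$, where $B\ge1$ has bounded moments. Since $\tau_S^{1/6}h^{1/3}\min(1,h/\tau_S)^{2/3}\le h^{1/2}$,

$$\omega(h)\le CB^{1/3}\big[h^{1/2}+(|w(t^*)|h)^{1/3}\big].$$

Markov's inequality and a union over $O(\log\lambda)$ dyadic values of $h$ complete the proof.

## Appendix B. Lower bounds

We first show that, for large $t$,

$$\mathbb E|\Delta u|^2\ge c\min(s,1),\qquad s\ge\tau_\eta. \tag{B1}$$

The idea is to insert young vortices. They change the velocity at the particle before they have had time to move it.

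Choose the largest shell $0\le n\le N$ with $\tau_n\le s$, and put $t_1=t+s$. Let $\tilde X$ be the auxiliary particle of Lemma 1, now released at $t_1-2\tau_n$. It is determined by the $\sigma$-field $\mathcal F$ generated by the shells $m<n$ and the vortices born before that time. By Eqn. (18), the supremum of $|X-\tilde X|/\ell_n$ up to $t_1$ has bounded moments.

The profiles are Lipschitz and nonzero. Hence there are a unit vector $e$, a point $y_0$, constants $c_0>0$ and $0<\rho_0<1/2$, and a set $E$ of profiles with $\pi(E)>0$ and bounded $\alpha$, such that

$$e\cdot R(y)\ge c_0\qquad\text{for }R\in E,\ |y-y_0|\le10\rho_0.$$

By the moment bound, there is a deterministic $z$ such that the event

$$|X(t_1)-\tilde X(t_1)-\ell_nz|\le\rho_0\ell_n \tag{B2}$$

has probability at least some constant $p_0>0$.

Let $M$ be a large integer and $a=M^{-2}$. Let $\mathcal V'$ be the set of labels with profile in $E$ and radius in $[(1-\rho_0)\ell_n,\ell_n]$ which, at time $t_1$, have age in $[a\tau_n/2,a\tau_n]$ and center within $\rho_0\ell_n$ of $\tilde X(t_1)+\ell_n(z-y_0)$. This set is $\mathcal F$-measurable, and its measure is a positive constant depending on $M$.

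Add $M^3$ independent vortices drawn from $\mu$ restricted to $\mathcal V'$. Their total field $\Phi$ satisfies $|\Phi|\le CMU_n$ up to time $t_1$. At time $t_1$ it satisfies $e\cdot\Phi\ge cMU_n$ within $2\rho_0\ell_n$ of $\tilde X(t_1)+\ell_nz$. The constants here do not depend on $M$.

Define $G_n^+$ from the original vortices, as moved by the new flow. For $t'\in[t_1-\tau_n,t_1]$, both $G_n(\tilde X,t')$ and $G_n^+(\tilde X,t')$ have moments bounded independently of $M$. For the shells $m\le n$, which are unchanged, this follows from Lemma 1 and Eqn. (18). For $m>n$ it follows from (P), which remains valid in the new flow.

By Eqn. (13), as long as $|X^+-X|\le\ell_n$,

$$|u^+(X^+,t')-\Phi(X^+,t')-u(X,t')|\le B(t')U_n,\qquad \mathbb E\,B(t')\le C.$$

The flows agree until $t_1-a\tau_n$. Eqn. (17) and Markov's inequality thus show that $|X^+-X|$ exceeds $\rho_0\ell_n$ before $t_1$ with probability at most $Ca(M+1)\le C/M$. Also, $B(t_1)>cM/2$ has probability at most $C/M$.

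Fix $M$ large enough. On the event (B2), outside a set of probability $p_0/2$, we then have $|\Delta^+u^+-\Delta u|\ge U_n$. Therefore

$$\mathbb E|\Delta^+u^+|+\mathbb E|\Delta u|\ge p_0U_n/2.$$

By iterating Eqn. (28), the enlarged process has density $\mathcal N(\mathcal N-1)\cdots(\mathcal N-M^3+1)/\mu(\mathcal V')^{M^3}$ with respect to the original one. Here $\mathcal N=\#(\Pi\cap\mathcal V')$ is a Poisson variable. This density has bounded $L^2$ norm, so $\mathbb E|\Delta^+u^+|\le C\|\Delta u\|_2$. It follows that $\|\Delta u\|_2\ge cU_n$, which is Eqn. (B1).

We can now finish the proof of Theorem 1. Averaging Eqn. (1) in time gives $\langle w\rangle=u_G$. Eqns. (30) and (B1) then give $\langle|w|^2\rangle\ge cW^2$ when $\tau_S\ge\tau_\eta$.

Let $\tau_\eta\le s\le\min(1,1/W)$. If $\lambda$ is bounded, Eqn. (B1) is the required bound for $p=2$. If $\lambda$ is large, then $W^2\ge4\tau_\eta$, so either $\tau_S\ge\tau_\eta$ or $|u_G|\ge W/2$. In both cases $\langle|w|^2\rangle\ge cW^2$. By Eqn. (19) and the Paley–Zygmund inequality, $|w|\ge cW$ with time-averaged probability at least $c$.

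A single shell with $2\ell_n\le|r|$ shows that $\mathrm{tr}\,S(r)\ge c\min(|r|,1)^{2/3}-C\tau_\eta$. Theorem 2 with $\delta=1/6$ therefore gives

$$\langle|\Delta u|^2\rangle\ge c(Ws)^{2/3}-Cs\lambda^{1/6}\ge c'(Ws)^{2/3},$$

because $(Ws)^{2/3}$ is of order $s\lambda^{1/3}$. This proves the lower bounds for $p=2$, and hence for $p\ge2$. For $p<2$ they follow by Hölder interpolation with the upper bound on the fourth moment. ∎
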